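\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\st}{\mathsf{t}}

\begin{document}

\noindent{\LARGE\bf On the Vacua of the $su(N)$ ${\cal N}=1^\ast$ Gauge Theory\\[2mm] and Hyperelliptic Curves}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract:}
We find all extrema of the elliptic superpotential of the $su(N)$ ${\cal N}=1^\ast$ theory on $\mathbb{R}^{2,1}\times S^1$, for every $N$ and for all couplings outside finitely many modular orbits. We prove that a partition of $N$ with $g$ distinct parts, of multiplicities $r_1,\dots,r_g$, gives exactly $r_1\cdots r_g$ branches of dimension $g-1$, and that there are no other vacua. Each branch is an open subset of an abelian variety attached to a smooth hyperelliptic curve. We compute the superpotential on every branch, the action of T-duality, and the number of couplings at which the curves degenerate. We also count the branches with given duality invariants. This answers a question of Treibich on hyperelliptic tangential covers and settles his conjecture on even finite-gap potentials, which is true if collisions of poles are included and false if they are not. For $su(5)$ we locate exactly a point of monodromy of the massless branches in the interior of the upper half plane.

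\tableofcontents

\section{Introduction}

Holomorphy often reduces the search for the vacua of a supersymmetric gauge theory to a well-posed problem in complex geometry. The ${\cal N}=1^\ast$ theory, obtained by giving masses to the three chiral multiplets of ${\cal N}=4$ super Yang-Mills theory, is a standard example. For gauge algebra $su(N)$ its classical vacua are labelled by partitions of $N$ \cite{DW}. On $\mathbb{R}^{2,1}\times S^1$ its quantum vacua are the complex extrema of the elliptic Calogero-Moser potential \cite{Dorey}. The massive vacua, which come from partitions into equal parts, correspond to lattices and are known explicitly. All other partitions leave photons massless and should give continuous branches of extrema.

Much less is known about these branches. Bourget and Troost \cite{BT} introduced semi-classical limits of the integrable system labelled by nilpotent orbits. They solved the $su(3)$ theory, found the coupling at which its massless branch is singular, and gave evidence for three massless branches in the $su(4)$ theory. They left open the count and the description of the branches at higher rank. The question has returned through the conjecture that the same vacua classify the solutions of the Bethe equations of the superconformal index \cite{AHL,BR,FK}. The recent analysis \cite{DGZ} finds three branches for $su(4)$, under mild assumptions, and a possibly reducible one-dimensional family for $su(5)$.

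The extremization equations also have a history in soliton theory, where they define the locus of Airault, McKean and Moser \cite{AMM}. Following Krichever \cite{Kr}, Treibich and Verdier \cite{TV,TV2} showed that the closure of this locus is a finite disjoint union of compactified Jacobians of hyperelliptic curves, called tangential covers. Gesztesy, Unterkofler and Weikard \cite{GW,GUW} characterized the associated Schr\"odinger operators analytically. On the gauge theory side, Hollowood \cite{Ho} related the equilibria to critical points of the glueball superpotential. These works do not say how many components there are. Treibich \cite{Tr} sorts the curves by a type $\mu$ and an integer $d\geq0$, counts them for $d\leq2$, and lists even their existence for general $(\mu,d)$ as an open problem. Chou, Wang and Wu \cite{CWW} extended his count of even potentials at $d=2$ to all elliptic curves.

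In this paper we solve the counting problem for all $N$. The difficulty with the limits of \cite{BT} is that the particles separate at rates that must be guessed, and that flat directions have to be checked order by order. We avoid both issues by taking the limit of the spectral curve instead of the positions. At weak coupling every configuration leaves a wide horizontal strip of the torus empty. In that strip the Schr\"odinger operator is almost free, and this forces its spectral curve to be close to a nodal curve from a finite list. The period conditions can then be solved by the implicit function theorem. We take the superpotential of \cite{Dorey} as given, and all our claims are statements about its extrema.

Section \ref{example} presents the $su(5)$ theory as a first example and states the general results. Section \ref{curves} collects what we need about spectral curves. In section \ref{main} we classify the branches and compute the superpotential. Section \ref{duality} treats duality, charge conjugation and singular couplings. In section \ref{su5} we return to $su(5)$ and determine how its massless branches are permuted. We conclude in section \ref{conclusions}. One expansion is deferred to an appendix.

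\section{The ${\cal N}=1^\ast$ Theory with Gauge Algebra $su(5)$}
\label{example}

We fix conventions for general $N$ and then look at the first rank for which the branches were not known.

\subsection{The Semi-Classical Analysis}

Let $\Lambda=\Z+\tau\Z$, $\T=\mathbb{C}/\Lambda$ and $q=e^{2\pi i\tau}$. The half-periods are $\omega_0=0$, $\omega_1=\frac12$, $\omega_2=\frac\tau2$, $\omega_3=\frac{1+\tau}2$, and $e_a=\wp(\omega_a)$ for $a=1,2,3$. The superpotential and the vacuum equations are
\begin{equation}
\W=\sum_{i<j}\wp(z_i-z_j)\,,\qquad \sum_{j\neq i}\wp'(z_i-z_j)=0\qquad(i=1,\dots,N)\,.
\label{vac}
\end{equation}
A \emph{vacuum} is an unordered set of $N$ distinct points of $\T$ that solves (\ref{vac}), taken up to a common translation. These are the identifications used for $su(N)$ in \cite{BT}. A \emph{branch} is an irreducible component of the set of vacua, possibly a point.

Consider a partition of $N$ with distinct parts $m_1<\dots<m_g$ of multiplicities $r_1,\dots,r_g$. It leaves the algebra $\bigoplus_i su(r_i)\oplus u(1)^{g-1}$ unbroken. Each summand $su(r_i)$ confines and has $r_i$ vacua, so one expects $\prod_i r_i$ branches of dimension $g-1$. Table \ref{tab} lists the expectation for $N=5$: six points and nine curves.

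\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Partition & Unbroken & Branches & Dimension & $\W/\pi^2$ at $q=0$\\
\hline
$1+1+1+1+1$ & $su(5)$ & 5 & 0 & $-10/3$\\
$2+1+1+1$ & $su(3)\oplus u(1)$ & 3 & 1 & $-7/3$\\
$2+2+1$ & $su(2)\oplus u(1)$ & 2 & 1 & $-4/3$\\
$3+1+1$ & $su(2)\oplus u(1)$ & 2 & 1 & $2/3$\\
$3+2$ & $u(1)$ & 1 & 1 & $5/3$\\
$4+1$ & $u(1)$ & 1 & 1 & $20/3$\\
$5$ & $0$ & 1 & 0 & $50/3$\\
\hline
\end{tabular}
\caption{The vacua of the $su(5)$ theory. The last column follows from equation (\ref{Wresult}).}
\label{tab}
\end{table}

\subsection{The Elliptic Integrable System}

The closure of a massless branch contains configurations in which particles collide. For $N=5$, put three particles at the origin and two at $\pm\beta$. Such configurations are known in soliton theory \cite{Sm,Tr}. The equation for $\beta$ and the limiting value of the superpotential are
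\begin{equation}
3\wp'(\beta)+\wp'(2\beta)=0\,,\qquad \W=6\wp(\beta)+\wp(2\beta)\,.
\label{sextic}
\end{equation}
This is an equation of degree six for $\wp(\beta)$. If $\beta$ stays bounded as $q\to0$, it becomes $24c^4+2c^2-1=0$ with $c=\cos\pi\beta$. The roots $c^2=\frac16$ and $c^2=-\frac14$ give $\W/\pi^2=\frac{20}3$ and $\frac53$, the values for the partitions $4+1$ and $3+2$. The other four solutions run off to infinity. We will see in section \ref{su5} that (\ref{sextic}) accounts for six of the nine massless branches.

\subsection{Summary and Motivation}
\label{statements}

Special configurations of this kind exhibit some branches. They cannot show that the list is complete, and they become unmanageable as $N$ grows. We will prove the following statements for every $N$. We call a property \emph{generic} if it holds for all $\tau$ outside finitely many $SL(2,\Z)$ orbits, which may depend on $N$.

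\begin{itemize}
\item[(A)] \emph{For $\im\tau$ sufficiently large, the branches are in bijection with the labels}
\begin{equation}
0<m_1<\dots<m_g\,,\qquad r_i\geq1\,,\qquad \sum_i m_ir_i=N\,,\qquad k_i\in\Z/r_i\Z\,,
\label{labels}
\end{equation}
\emph{and such a branch has dimension $g-1$. For these $\tau$, and for generic $\tau$, the closures of the branches are pairwise disjoint. Each closure is parametrized bijectively by an abelian variety $\Jac\Gamma/\T$, where $\Gamma$ is a smooth hyperelliptic curve of genus $g$. The number $a_g(N)$ of branches of dimension $g-1$ is given by MacMahon's series \cite{Mac}}
\begin{equation}
\sum_N a_g(N)\,\sq^N=\sum_{0<m_1<\dots<m_g}\ \prod_{i=1}^g\frac{\sq^{m_i}}{(1-\sq^{m_i})^2}\,.
\label{macmahon}
\end{equation}

\item[(B)] \emph{Put $s_i=e^{2\pi i(m_i\tau+k_i)/r_i}$. On the branch $(m,r,k)$, the quantity $\W+\frac{\pi^2}6N^2E_2(q)$ is a convergent power series in $s_1,\dots,s_g$, and}
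\begin{equation}
\W=\frac{\pi^2}{6}\Bigg[\sum_i r_im_i^3\Bigg(1-24\,s_i\prod_{j\neq i}\left|\frac{m_i+m_j}{m_i-m_j}\right|^{2r_j/r_i}\Bigg)-N^2E_2(q)\Bigg]+O(|s|^2)\,.
\label{Wresult}
\end{equation}

\item[(C)] \emph{T-duality acts by $k_i\mapsto k_i+m_i$. Each branch has a type $\mu\in\Z_{\geq0}^4$, which dualities preserve up to permutations of $\mu_1,\mu_2,\mu_3$. For generic $\tau$, the number of branches of each type is given by (\ref{typecount}), and the number of configurations invariant under charge conjugation by (\ref{evencount}).}

\item[(D)] \emph{The number of couplings in the fundamental domain at which a curve $\Gamma$ of genus $g$ degenerates, counted with multiplicity, is given by (\ref{singcount}).}
\end{itemize}

\section{Elliptic Integrable Systems and Hyperelliptic Curves}
\label{curves}

This section prepares the classification. Its material is essentially standard, and we include the short derivations in the normalization that we need.

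\subsection{The Spectral Curve}
\label{facts}

To $N$ points of $\T$, not necessarily distinct, we attach the operator
\begin{equation}
L=-\partial_x^2+u(x)\,,\qquad u(x)=2\sum_{i=1}^N\wp(x-z_i)\,.
\end{equation}
The configuration is called \emph{finite-gap} if $L$ commutes with a differential operator of odd order. We use three published results.

\begin{enumerate}
\item[(i)] The configuration is finite-gap if and only if every pole $\zeta$ of $u$ has leading term $\alpha(\alpha+1)/(x-\zeta)^2$ with $\alpha$ a positive integer, and the Laurent coefficients of $(x-\zeta)^{2n-1}$ vanish for $n=1,\dots,\alpha$. All solutions of $L\psi=\lambda\psi$ are then meromorphic \cite{GW,GUW}. For distinct points these conditions are the vacuum equations (\ref{vac}).

\item[(ii)] A commuting operator $P$ of minimal odd order $2g+1$ can be normalized so that $P^2=R(L)$, with $R$ monic of degree $2g+1$. On solutions of $L\psi=\lambda\psi$ it acts as a constant multiple of $F\partial_x-\frac12\partial_xF$. Here $F$ is a monic polynomial of degree $g$ in $\lambda$ whose coefficients are differential polynomials in $u$ \cite{GH}. We call $R$ the spectral polynomial. One has $g\leq N$ \cite{TV,Tr}.

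\item[(iii)] If $R$ has simple roots, let $\Gamma$ be the curve $y^2=R(\lambda)$. The meromorphic potentials with spectral polynomial $R$ are then in bijection with the points $Z$ of $\Jac\Gamma=\mathbb{C}^g/(\Z^g+B\Z^g)$, through the Its-Matveev formula
\begin{equation}
u_Z(x)=\text{const}-2\,\partial_x^2\log\theta(xU+Z\,|\,B)\,.
\label{IM}
\end{equation}
The theta function does not vanish identically in $x$ \cite{SW,Mu,GH}.
\end{enumerate}

In (iii) we have chosen a canonical basis of cycles $a_i,b_i$. The holomorphic differentials $\varphi_j$ satisfy $\oint_{a_i}\varphi_j=\delta_{ij}$ and $\oint_{b_i}\varphi_j=B_{ij}$. The differential $dp$ has vanishing $a$-periods and a single pole, at infinity, where $p=\lambda^{1/2}+O(\lambda^{-1/2})$. Finally $U_j=\frac1{2\pi}\oint_{b_j}dp$. By the reciprocity law,
\begin{equation}
-i\int_\infty\varphi_j=\frac{U_j}{p}+\frac{V_j}{p^3}+O(p^{-5})\,,
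\label{UV}
\end{equation}
and this defines $V_j$. None of these data changes when $\lambda$ is shifted by a constant.

\subsection{The Floquet Multipliers}

Take a finite-gap configuration. On the two-dimensional space of solutions of $L\psi=\lambda\psi$, the operator $P$ acts by a traceless matrix $K(\lambda)$ with $K^2=R$. This matrix never vanishes. If it did, $P$ would be divisible by $L-\lambda$, and the quotient would be a commuting operator of lower odd order.

Translation by a period $\ell\in\Lambda$ acts on the same space with determinant one and commutes with $K$. Since $K$ is never scalar, the translation equals $\Delta_\ell+f_\ell K$ with entire functions $\Delta_\ell(\lambda)$ and $f_\ell(\lambda)$. Therefore
\begin{equation}
\Delta_\ell(\lambda)^2-1=f_\ell(\lambda)^2R(\lambda)\,.
\label{pell}
\end{equation}
The Floquet multiplier $\rho_\ell=\Delta_\ell+f_\ell\,y$ is holomorphic and non-zero on the affine curve $y^2=R(\lambda)$. It is inverted by $y\mapsto-y$, and it equals $\pm1$ at the roots of $R$.

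By (ii), the logarithmic derivative $\chi$ of the joint eigenfunction of $L$ and $P$ has a Laurent expansion in $\lambda^{-1/2}$. The coefficients are fixed by $\chi'+\chi^2=u-\lambda$. Integrating over a period gives
\begin{equation}
\log\rho_\ell=i\ell\lambda^{1/2}-\frac{i}{2}\lambda^{-1/2}\int_\ell u\,dx-\frac i8\lambda^{-3/2}\int_\ell u^2dx+O(\lambda^{-5/2})\,.
\label{riccati}
\end{equation}
We always use this branch of the logarithm near infinity.

For an elliptic function without residues, the Legendre relation says that $\int_\tau-\tau\int_1$ is $2\pi i$ times the sum of the coefficients of the double poles. If the configuration consists of $n_a$ particles at distinct points $\zeta_a$, this sum is $2N$ for $u$. For $u^2$, which has no residues by (i), it is $16\W$, where $\W=\sum_{a<b}n_an_b\wp(\zeta_a-\zeta_b)$ extends the superpotential to collisions. We obtain
\begin{equation}
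\frac1{2\pi}\left(\log\rho_\tau-\tau\log\rho_1\right)=N\lambda^{-1/2}+2\W\lambda^{-3/2}+O(\lambda^{-5/2})\,.
\label{key}
\end{equation}

\subsection{From Curves to Branches}
\label{tobranches}

Suppose that $R$ has simple roots. By the bijection in (iii), $u_Z$ is $\Lambda$-periodic if and only if $U$ and $\tau U$ lie in $\Z^g+B\Z^g$. This condition does not involve $Z$. When it holds, $x\mapsto xU$ maps $\T$ to $\Jac\Gamma$, and $u_Z=2\sum\wp(x-z_i)+\text{const}$, where the $z_i$ are the zeros of $\theta(xU+Z)$. The number of zeros is independent of $Z$ by continuity. So is the constant, which is holomorphic on the compact Jacobian, and we remove it by a shift of $\lambda$. The map $Z\mapsto\{z_i\}$ is then holomorphic and injective.

The theta divisor is reduced, irreducible and ample, so it is not invariant under the flow along $U$. Hence $\{\theta=\partial_U\theta=0\}$ has codimension at least two, and its translates by $\T$ fill a proper closed subset. For $Z$ outside this subset the $z_i$ are distinct, and by (i) they form a vacuum.

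A common translation of the $z_i$ moves $Z$ along the image of $\T$. Thus $R$ gives an irreducible family of vacua of dimension $g-1$, whose closure is parametrized by $\Jac\Gamma/\T$. Different polynomials give disjoint closures, because $u$ determines $R$. To prove (A), it suffices to list the spectral polynomials and to show that they have simple roots.

\subsection{Curves Close to a Nodal Curve}
\label{nodal}

Fix integers $0<m_1<\dots<m_g$ and consider the curves
\begin{equation}
y^2=\xi\prod_{i=1}^g\left[(\xi-c_i)^2-\delta_i\right]\,,\qquad \lambda-\lambda_0=\pi^2\xi=\pi^2\kappa^2\,,
\label{family}
\end{equation}
with $(c,\delta)$ close to $(m_1^2,\dots,m_g^2,0,\dots,0)$. Such a curve is the $\kappa$-sphere with small discs around $\pm m_i$ removed and with the two boundary circles joined by a handle, for each $i$. Let $a_i$ be the counterclockwise circle $|\kappa-m_i|=\frac14$. Let $b_i$ run from $-m_i$ to $m_i$ on the sphere and return through the handle. At $\delta=0$, with $\kappa_i=\sqrt{c_i}$, we have
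\begin{equation}
p=\pi\kappa\,,\qquad \varphi_i=\frac1{2\pi i}\,d\log\frac{\kappa-\kappa_i}{\kappa+\kappa_i}\,,\qquad U_i=\kappa_i\,,\qquad e^{2\pi iB_{ij}}=\left(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\right)^2\quad(i\neq j)\,.
\label{limit}
\end{equation}

The functions $U_i$, $V_i$ and $B_{ij}$ with $i\neq j$ are holomorphic in $(c,\delta)$, and
\begin{equation}
t_i\equiv e^{2\pi iB_{ii}}=\delta_i\times(\text{a non-vanishing holomorphic function})\,.
\label{ti}
\end{equation}
This is the usual behaviour near a nodal curve \cite{Fay}. Indeed, the coefficients of $dp$ and $\varphi_j$ are fixed by integrals over the fixed circles $a_i$, so they are holomorphic in $(c,\delta)$. In the $i$-th handle put $\xi=c_i+\frac12(w+\delta_i/w)$. Each differential becomes $h(\xi)\,dw/w$ with $h$ holomorphic. Termwise integration through the handle gives its $a_i$-period times $\frac1{2\pi i}\log\delta_i$, plus a holomorphic function.

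By (\ref{limit}) and (\ref{ti}), the functions $(U,t)$ are local coordinates on the family (\ref{family}).

\section{The ${\cal N}=1^\ast$ Theory with Gauge Algebra $A_{N-1}$}
\label{main}

We now prove (A) and (B). The equations depend only on $\Lambda$, so we may take $|\re\tau|\leq\frac12$. In subsections \ref{spectrum} and \ref{periods} we consider an arbitrary finite-gap configuration at large $\im\tau$. All estimates depend on $N$ only, and not on the configuration.

\subsection{The Semi-Classical Limit of the Spectrum}
\label{spectrum}

Let $\mathcal{S}$ be the set of $\lambda$ with $\Delta_1^2=\Delta_\tau^2=1$. By (\ref{pell}) it contains the roots of $R$. We locate $\mathcal{S}$ by restricting $L$ to two lines. The comparison of two period directions goes back to Gesztesy and Weikard \cite{GW}. What we add is uniformity as $q\to0$.

\subsubsection*{The horizontal line}

There is a horizontal line at distance at least $\im\tau/2N$ from all poles of $u$. From
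\begin{equation}
\wp(x)=-\frac{\pi^2}3E_2(q)+\sum_{n\in\Z}\frac{\pi^2}{\sin^2\pi(x+n\tau)}
\label{wpsum}
\end{equation}
we see that on this line
\begin{equation}
u=\bar u+v\,,\qquad \bar u=-\frac{2\pi^2}{3}NE_2(q)\,,\qquad |v|\leq\epsilon=O(|q|^{1/2N})\,,
\end{equation}
where $v$ has mean zero. In particular $\Delta_1$ converges to $\cos\sqrt{\lambda-\bar u}$, uniformly on compact sets.

The zeros of $\Delta_1^2-1$ are the periodic and antiperiodic eigenvalues on this line. Since $-\partial_x^2$ is self-adjoint, they lie within $\epsilon$ of the points $\bar u+\pi^2n^2$, $n\geq0$. The same holds when $v$ is scaled continuously to zero. By the argument principle, the disc with $n=0$ contains one zero, and every other disc contains two, counted with multiplicity.

Now use (\ref{pell}). The zero in the first disc is a simple root $\lambda_0$ of $R$. Every other disc contains either no root of $R$, or two simple roots, or one double root.

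\subsubsection*{The line in the direction $\tau$}

There is also a line parallel to $\tau$ at horizontal distance at least $1/2N$ from all poles. By (\ref{wpsum}), $|u|\leq C$ on this line, with $C$ independent of $\tau$. If $\lambda\in\mathcal{S}$, there is a solution with $\psi(x+\tau)=\pm\psi(x)$. We multiply $L\psi=\lambda\psi$ by $\bar\psi$ and integrate over one period along the line. The result is
\begin{equation}
\operatorname{dist}\left(\lambda,\ \tau^{-2}\,[0,\infty)\right)\leq C\,.
\label{ray}
\end{equation}
Since $\re\tau^{-2}<0$, this gives $\re\lambda\leq C$. Hence only discs with $n$ below a fixed bound can meet $\mathcal{S}$.

Let $\Gamma$ be the smooth curve branched at infinity and at the \emph{simple} roots of $R$. It is the normalization of $y^2=R(\lambda)$, and we write $g$ for its genus. We have shown that $\Gamma$ has the form (\ref{family}), with $c_i-m_i^2$ and $\delta_i$ tending to zero uniformly, and with $(m_1,\dots,m_g)$ taken from a finite list.

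\subsection{The Period Conditions}
\label{periods}

The differentials $d\log\rho_\ell$ on $\Gamma$ have their only pole at infinity, and their periods lie in $2\pi i\Z$.

On the circle $a_j$, the function $\Delta_1=\frac12(\rho_1+\rho_1^{-1})$ is close to $\cos\pi\kappa$, whose real part does not vanish there. Thus $\re\rho_1\neq0$ on $a_j$, and $\rho_1$ does not wind. By (\ref{riccati}) it follows that $\log\rho_1=ip$. So $U_j$ is an integer close to $m_j$, that is, $U_j=m_j$.

By (\ref{key}), the differential $d\log\rho_\tau-\tau\,d\log\rho_1$ is holomorphic. Its $a$-periods lie in $2\pi i\Z$, so there are integers $r_j$ with
\begin{equation}
\log\rho_\tau-\tau\log\rho_1=-2\pi i\sum_jr_j\int_\infty\varphi_j\,.
\label{rdef}
\end{equation}
We take the $b$-periods of this equation, and we compare its leading term with (\ref{key}) using (\ref{UV}). This gives
\begin{equation}
U=m\,,\qquad \tau m-Br\in\Z^g\,,\qquad \sum_jm_jr_j=N\,.
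\label{conditions}
\end{equation}

The integers $r_j$ are positive. Indeed $(\im B)\,r=m\im\tau$. The off-diagonal entries of $\im B$ are bounded, and the diagonal ones tend to infinity uniformly by (\ref{ti}). Hence $r=o(\im\tau)$, and
\begin{equation}
r_j\im B_{jj}=m_j\im\tau+o(\im\tau)>0\,.
\end{equation}
Thus $(m,r)$ is a partition of $N$. In particular $r$ is bounded.

\subsubsection*{The absence of double roots}

Suppose that $\lambda_\ast\in\mathcal{S}$ is not a simple root of $R$. A disc that contains simple roots of $R$ contains no further zero of $\Delta_1^2-1$. So $\lambda_\ast$ lies in a disc whose index $m_\ast\geq1$ is bounded and different from all $m_j$. It corresponds to a point $\kappa_\ast$ near $m_\ast$, away from the handles.

Evaluate (\ref{rdef}) at $\kappa_\ast$, integrating from infinity along a vertical half-line. The right hand side is bounded, since $r$ is bounded and the $\varphi_j$ are close to their limits (\ref{limit}). On the left, both multipliers are $\pm1$. Hence $\log\rho_\tau$ is purely imaginary, and $\log\rho_1=ip(\kappa_\ast)=i\pi m_\ast$. The left hand side therefore has real part $\pi m_\ast\im\tau$, which is impossible for large $\im\tau$.

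We conclude that $R$ has simple roots, and that they make up all of $\mathcal{S}$.

\subsection{The Solutions}

Fix a partition $(m,r)$ of $N$. The curves (\ref{family}) with $U=m$ form a family with coordinates $t_1,\dots,t_g$. On it we define
\begin{equation}
s_i=t_i\prod_{j\neq i}\left(e^{2\pi iB_{ij}}\right)^{r_j/r_i}=t_i\prod_{j\neq i}\left|\frac{m_i-m_j}{m_i+m_j}\right|^{2r_j/r_i}\left(1+O(t)\right)\,,
\label{sdef}
\end{equation}
with the powers that are positive at $t=0$. The $s_i$ are again local coordinates. In terms of them the second condition in (\ref{conditions}) is simply
\begin{equation}
s_i^{\,r_i}=q^{m_i}\,.
\label{gaugino}
\end{equation}
For small $q$ it has exactly $\prod_ir_i$ solutions, namely $s_i=e^{2\pi i(m_i\tau+k_i)/r_i}$. They are smooth curves, because $s_i\neq0$. Different labels $(m,r,k)$ give different points $(c,\delta)$, and hence polynomials $R$ that are not related by a shift of $\lambda$.

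Conversely, each of these curves satisfies the periodicity condition of subsection \ref{tobranches}. The function $\theta(xm+Z)$ has period one in $x$. Under $x\mapsto x+\tau$ its argument moves by $Br$ plus an integer vector, so the function is multiplied by a constant times $e^{-2\pi i(m\cdot r)x}$. It therefore has $m\cdot r=N$ zeros on $\T$, and the curve gives a branch of the $su(N)$ theory. This proves (A) at large $\im\tau$. Summing $\prod_ir_i$ over partitions gives (\ref{macmahon}).

\subsubsection*{Remark}

The label $(m,r)$ is the partition of the semi-classical analysis. To see this, take $Z=\tau Y$ with $Y$ real and generic. On the line $\im x=h\im\tau$, the term $n\in\Z^g$ of the theta series has modulus
\begin{equation}
\exp\Big(-2\pi\im\tau\sum_i\Big[\frac{m_in_i^2}{2r_i}+n_i(m_ih+Y_i)\Big]+O(|n|^2)\Big)\,.
\end{equation}
As $h$ runs over a period, the dominant value of $n_i$ jumps $r_i$ times, at equally spaced heights. At each jump two terms dominate, with ratio proportional to $e^{2\pi im_ix}$. They produce a row of $m_i$ zeros with spacing $1/m_i$ in the limit. The configuration thus splits into $r_i$ trigonometric equilibria of type $A_{m_i-1}$, for each $i$, as in the limits of \cite{BT}.

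\subsection{Finite Coupling}
\label{finite}

Describe $\T$ by its Weierstrass invariants $(g_2,g_3)$. Commutation of $L$ with an operator of order $2g+1$ is a stationary KdV equation for $u$. It is an algebraic condition on $(g_2,g_3)$, on the points $z_i$ and on finitely many constants, and $R$ depends algebraically on these data. By Chevalley's theorem, the triples $(g_2,g_3,R)$ that occur form a constructible set $\Sigma_g$, for each $g\leq N$.

Consider the set of $(g_2,g_3)$ over which every $\Sigma_g$ consists of exactly $a_g(N)$ polynomials, all with simple roots. It is constructible and invariant under rescaling of the lattice. Its image in the $j$-line is therefore either finite or the complement of a finite set. We have just shown that it contains all large $j$, so the second alternative holds. By subsection \ref{tobranches}, this completes the proof of (A).

After removing finitely many more values of $j$, each $\Sigma_g$ is an unramified covering. The branches can then be followed holomorphically along any path of generic couplings.

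\subsection{The Superpotential}

From $\log\rho_1=ip$ and (\ref{riccati}) we get $\lambda^{-1/2}=p^{-1}-\frac12\bar u\,p^{-3}+\dots$. We insert this in (\ref{key}) and compare the terms of order $p^{-3}$ with (\ref{rdef}) and (\ref{UV}). The result is the exact formula
\begin{equation}
\W=\frac12\sum_jr_jV_j-\frac{\pi^2}6N^2E_2(q)\,.
\label{Wexact}
\end{equation}
Each $V_j$ is holomorphic in $s$, by subsection \ref{nodal}. In appendix \ref{app} we show that
\begin{equation}
V_j=\frac{\pi^2}3U_j^3\,(1-24\,t_j)+O(|t|^2)\,.
\label{Vexp}
\end{equation}
Together with (\ref{sdef}), this proves (B).

\subsubsection*{Summary Remarks}

The semi-classical expectation is exact for every $N$, and no flat direction is lifted. Equation (\ref{gaugino}) has the form of the relation for the gaugino condensate of the summand $su(r_i)$. The case $g=1$ gives the $\sigma_1(N)$ known massive vacua, where $\sigma_k(N)=\sum_{n|N}n^k$. Branches of dimension $g-1$ exist precisely when $N\geq\frac12g(g+1)$.

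Formula (\ref{Wresult}) agrees with the cases computed in \cite{BT}. For the partition $2+1$ it gives $\W=O(q^2)$. For $2+1+1$ it gives $\W/\pi^2=-1\mp24q^{1/2}+O(q)$, and for $3+1$ it gives $\W/\pi^2=2+48q+O(q^2)$.

\section{Duality, Charge Conjugation and Singularities}
\label{duality}

The shift $\tau\mapsto\tau+1$ at weak coupling acts on the solutions of (\ref{gaugino}) by $k_i\mapsto k_i+m_i$. A general duality is a continuation along a path that leaves the weak coupling region. In this section we find invariants of such continuations and count the branches with given invariants.

\subsection{The Type of a Branch}

We sort the $2g+1$ roots of $R$ into four classes $a=0,1,2,3$, according to
\begin{equation}
(\rho_1,\rho_\tau)=(+,+)\,,\quad(+,-)\,,\quad(-,+)\,,\quad(-,-)\,.
\end{equation}
Let $\mu_a$ be the number of roots in class $a$. The map $\frac1{2\pi i}(\log\rho_\tau-\tau\log\rho_1)$ from $\Gamma$ to $\T$ sends class $a$ to $\omega_a$, so $\mu$ is the type defined by Treibich and Verdier \cite{TV,Tr}.

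The differential $d\log\rho_\ell$ is determined by its pole and by the fact that its periods are imaginary. It therefore varies continuously with the curve, and $\mu$ is constant along paths of generic couplings. A change of basis of $\Lambda$ permutes $\mu_1,\mu_2,\mu_3$.

\subsubsection*{The type in terms of the labels}

We compute $\mu$ at weak coupling. Since $\log\rho_\ell$ is odd near infinity, at a branch point $Q$ we have
\begin{equation}
\rho_\ell(Q)=\exp\Big(\frac12\oint_{\gamma_Q}d\log\rho_\ell\Big)\,.
\label{half}
\end{equation}
Here $\gamma_Q$ goes from infinity to $Q$ and returns on the other sheet. For the root $\lambda_0$ this cycle is the imaginary $\kappa$-axis, which is homologous to $\pm\sum_ja_j$. Hence $\lambda_0$ is in class $0$ if $\sum_jr_j$ is even, and in class $1$ if it is odd.

The two roots in the disc $m_i$ have $\rho_1=(-1)^{m_i}$. Their cycles differ by $a_i$, so their values of $\rho_\tau$ differ by the factor $(-1)^{r_i}$.

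It remains to find the common value of $\rho_\tau$ when $r_i$ is even. Rotate $s_i$ continuously by the angle $2\pi/r_i$, keeping $U$ and the other $s_j$ fixed. This takes $k_i$ to $k_i+1$. Follow the differential $i\tau\,dp-2\pi i\sum_jr_j\varphi_j$, which equals $d\log\rho_\tau$ at both ends of the path. Its $a$-periods are constant, and its $b_j$-period is $-r_j\log s_j$ plus a constant. So the $b_i$-period changes by $-2\pi i$, and no other period changes. For a root $Q$ in the disc $m_j$, the cycle $\gamma_Q$ is $\pm b_j$ plus a combination of $a$-cycles. By (\ref{half}), $\rho_\tau$ changes sign at the two roots in the disc $m_i$ and nowhere else. Each sign thus occurs for half of the values of $k_i$, independently of the other labels.

\subsubsection*{The generating function}

Give a branch the weight $\sq^N\prod_a\sx_a^{\mu_a}$. An even part $m$ contributes the factor $f(\sq^m;\sx_0,\sx_1)$ and an odd part the factor $f(\sq^m;\sx_2,\sx_3)$, where
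\begin{equation}
f(Q;\sx,\sx')=1+\sx\sx'\sum_{r\ \rm odd}rQ^r+(\sx^2+\sx'^2)\sum_{r\ \rm even}\frac r2\,Q^r\,.
\end{equation}
The root $\lambda_0$ contributes $\sx_0$ or $\sx_1$. The rule found above selects the choice for which $\mu_1\equiv\mu_2$ modulo 2. So we multiply by $\sx_0+\sx_1$ and keep the terms with that parity.

With $\sx=\st+\st^{-1}$ and $\sx'=\st'+\st'^{-1}$, the factors become
\begin{equation}
f=\frac{\prod_{\pm,\pm}(1+\st^{\pm1}\st'^{\pm1}Q)}{(1-Q^2)^2}\,,\qquad
\sx+\sx'=\prod_\pm\left[(\st\st'^{\pm1})^{1/2}+(\st\st'^{\pm1})^{-1/2}\right]\,.
\end{equation}
Put $\sx_a=\st_a+\st_a^{-1}$ and apply the Jacobi triple product identity in each of the four variables $\st_0\st_1^{\pm1}$ and $\st_2\st_3^{\pm1}$. Including the term $\sx_0$ for $N=0$, we find
\begin{equation}
\sum_{\rm branches}\sq^N\prod_a(\st_a+\st_a^{-1})^{\mu_a}
=\prod_{n\geq1}(1-\sq^{2n})^{-6}\sum_{\nu}\sq^{(|\nu|^2-1)/2}\prod_a\st_a^{\nu_a}\,.
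\label{master}
\end{equation}
The sum on the right is over $\nu\in\Z^4$ with
\begin{equation}
\nu_0+1\equiv\nu_1\equiv\nu_2\equiv\nu_3\pmod 2\,.
\label{parity}
\end{equation}
The passage between MacMahon's series and theta functions through Chebyshev polynomials is due to Andrews and Rose \cite{AR}, who used it in the enumeration of hyperelliptic curves on abelian surfaces.

We now expand $\st^\nu+\st^{-\nu}$ in powers of $\st+\st^{-1}$. It follows that $\mu$ obeys (\ref{parity}), and that $N=\frac12(|\mu|^2-1)+2d$ with an integer $d\geq0$. For generic $\tau$, the number $C(\mu,d)$ of branches of type $\mu$ with this value of $N$ is given by
\begin{equation}
\sum_{d\geq0}C(\mu,d)\,z^d=\frac{\prod_{a=0}^3F_{\mu_a}(z)}{\prod_{n\geq1}(1-z^n)^6}\,,\qquad
F_n(z)=1+\sum_{k\geq1}(-1)^k\,\frac{n+2k}{n+k}\binom{n+k}{k}z^{k(n+k)}\,.
\label{typecount}
\end{equation}
This is the number of hyperelliptic tangential covers that Treibich denotes by $\#\mathcal{SV}_X(\mu,d)$ and asks for in \cite{Tr}.

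As a check, let $I_0$ and $I_1$ be the numbers of entries of $\mu$ equal to $0$ and to $1$. Up to order $z^2$ we have $F_0=1-2z$, $F_1=1-3z^2$ and $F_n=1$ for $n\geq2$. Therefore
\begin{equation}
C(\mu,2)=27-14I_0+2I_0^2-3I_1\,,
\end{equation}
which is the formula that Treibich obtained from the geometry of plane curves.

\subsection{The Points Fixed by Charge Conjugation}
\label{even}

Charge conjugation acts by $z_i\mapsto-z_i$. The invariant finite-gap configurations have potentials
\begin{equation}
u=\sum_{a=0}^3\alpha_a(\alpha_a+1)\wp(x-\omega_a)+2\sum_{i=1}^d\left[\wp(x-\beta_i)+\wp(x+\beta_i)\right]\,,
\label{evenpot}
\end{equation}
with integers $\alpha_a\geq0$. The $\beta_i$ are not half-periods, but we allow the points $\pm\beta_i$ to coincide with each other. We count these potentials at generic $\tau$.

Since $u_Z(-x)=u_{-Z}(x)$, the even potentials on a Jacobian are its $4^g$ points of order dividing two. They correspond to the theta characteristics $\sum_{j\in S}Q_j+(g-1-|S|)\infty$, where $S$ is a subset of the finite branch points $Q_j$, taken up to complement \cite{Mu}. We record $S$ by signs $\varepsilon_j$, defined up to a common sign. If $|S|\leq g$, the function $\theta(xU+Z)$ vanishes at $x=0$ to order $\frac12\alpha(\alpha+1)$ with $\alpha=g-|S|$ \cite{SW,Tr}. In other words $2\alpha_0+1=|\sum_j\varepsilon_j|$.

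To find the other exponents we translate $x$ by a half-period $\ell/2$, which adds the two-torsion point $\ell U/2$ to $Z$. Adding $Q_i-\infty$ flips $\varepsilon_i$ alone. Up to the common sign, this multiplies each $\varepsilon_j$ by the Weil pairing of $Q_i-\infty$ with $Q_j-\infty$. By bilinearity the same rule holds for every two-torsion point. Now $\ell U$ is the period vector of a cycle $\gamma_\ell$. By (\ref{conditions}) and (\ref{rdef}), the periods of $d\log\rho_\ell$ are $\pm2\pi i$ times the intersection numbers with $\gamma_\ell$. By (\ref{half}), the pairing of $\ell U/2$ with $Q_j-\infty$ is then $\rho_\ell(Q_j)$. These relations persist under continuation in $\tau$. Hence
\begin{equation}
2\alpha_b+1=|h_b|\,,\qquad h_b=\sum_j\varepsilon_j\,\rho_{2\omega_b}(Q_j)=\sum_aH_{ba}\nu_a\,.
\end{equation}
Here $\nu_a$ is the sum of the $\varepsilon_j$ over class $a$. The matrix $H$ has entries $\pm1$, its first row and column consist of ones, and $HH^T=4$.

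Condition (\ref{parity}) is equivalent to the $h_b$ being odd and congruent modulo 4. So $\alpha$ determines $\nu$ up to sign, and $\frac12\sum_a\alpha_a(\alpha_a+1)=\frac12(|\nu|^2-1)$. The coefficient of $\prod_a\st_a^{\nu_a}$ on the left of (\ref{master}) counts exactly the pairs of a branch and a sign vector with this $\nu$. We conclude that for every $\alpha$ the number $p_6(d)$ of finite-gap potentials (\ref{evenpot}) at generic $\tau$ is given by
\begin{equation}
\sum_{d\geq0}p_6(d)\,z^d=\prod_{n\geq1}(1-z^n)^{-6}=1+6z+27z^2+98z^3+315z^4+\dots\,.
\label{evencount}
\end{equation}
This completes the proof of (C).

\subsubsection*{Remark}

Treibich \cite{Tr} conjectured that the number of potentials is independent of $\alpha$ when only those with distinct points $\pm\beta_i$ are counted. For $d\leq2$ his count agrees with ours, since by (i) a collision involves at least three particles. For $d=3$ the restriction makes the conjecture false.

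A collision at $d=3$ replaces the last sum in (\ref{evenpot}) by $6\wp(x-\beta)+6\wp(x+\beta)$. With $A_a=\alpha_a(\alpha_a+1)$, condition (i) reads
\begin{equation}
\sum_aA_a\,\wp^{(n)}(\beta-\omega_a)+6\,\wp^{(n)}(2\beta)=0\,,\qquad n=1,3\,.
\end{equation}
For $\alpha=0$ the six pairs $\pm\beta$ of exact order four are solutions, so at most $92$ potentials have distinct poles. On the other hand, for fixed $\beta$ these are two independent linear equations for $A\in\mathbb{C}^4$. This is because $\wp'''=12\wp\wp'$, and the four values $\wp(\beta-\omega_a)$ are not all equal. As $\beta$ varies, their solutions sweep out a constructible set of dimension at most three, which must miss some integer $\alpha$. If $\tau$ is generic for all $N$, this $\alpha$ has $98$ potentials with distinct poles.

\subsection{The Singular Couplings}

The $su(3)$ branch is singular at the zero of $E_4$ \cite{BT}. To generalize this, let $D_{N,g}(\tau)$ be the product of the discriminants of the $a_g(N)$ spectral polynomials of degree $2g+1$. By subsection \ref{finite} it is single-valued and holomorphic at generic $\tau$.

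For $\tau$ in a compact set, the estimate (\ref{ray}) and its horizontal analogue hold with a uniform constant. They confine the roots of $R$ to neighbourhoods of two different rays, and hence to a bounded set. So $D_{N,g}$ extends holomorphically to the upper half plane. It vanishes exactly at the couplings where one of the curves degenerates.

The roots of $R$ have modular weight two, so each discriminant has weight $4g(2g+1)$. At weak coupling the discriminant is $\prod_i\delta_i$ times a factor with a non-zero limit. By (\ref{ti}) and (\ref{gaugino}) it vanishes like $q^{\sum_im_i/r_i}$. Thus $D_{N,g}$ is a non-zero modular form for $SL(2,\Z)$. The valence formula gives the number of its zeros in the fundamental domain,
\begin{equation}
n_g^{\rm sing}(N)=\sum_{(m,r)}\Big(\prod_{j=1}^gr_j\Big)\Big(\frac{g(2g+1)}3-\sum_{i=1}^g\frac{m_i}{r_i}\Big)\,.
\label{singcount}
\end{equation}
The sum is over the partitions of $N$ with $g$ distinct parts. Zeros at the two elliptic points carry the usual weights $\frac12$ and $\frac13$. This proves (D).

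\subsubsection*{Low rank}

For $g=2$ and $N=3,4,5$, formula (\ref{singcount}) gives $\frac13$, $1$ and $2$. The first value is the zero of $E_4$ found in \cite{BT}. The second leaves room for a single zero, which we can locate.

Take the $su(4)$ configuration $u=6\wp(x)+2\wp(x-\omega_1)$ and the ansatz
\begin{equation}
\psi=(\wp-e_1)^{-1/2}(\wp-e_2)^{1/2}(\wp-e_1-b)\,.
\end{equation}
The function $\psi''/\psi$ is regular at the zeros of the last factor if $3b^2-2(e_3-e_1)b-(e_2-e_1)(e_3-e_1)=0$. Then $\psi$ is an eigenfunction of $L$, with
\begin{equation}
\lambda=4e_1+e_3\pm2\sqrt{(e_3-e_1)(2e_2-5e_1)}\,.
\end{equation}
These values lie in $\mathcal{S}$. So they are roots of $R$ at weak coupling, and by continuation at all couplings. Exchanging $e_2$ and $e_3$ gives two more roots, so $g=2$. The two displayed roots collide when $(e_1,e_2,e_3)\propto(2,5,-7)$. The only singular coupling of the massless $su(4)$ curves is therefore
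\begin{equation}
j(\tau)=\frac{2^4\,13^3}{3^2}\,.
\end{equation}

\section{The $su(5)$ Massless Branches}
\label{su5}

We can now finish the example of section \ref{example}. By (\ref{typecount}), the nine massless branches split into a triplet and a sextet.

The triplet has type $(0,3,1,1)$ and its permutations in the last three entries. These branches contain the potentials $6\wp(x)+2\wp(x-\omega_b)+2\wp(x-\omega_c)$. They have $\W=-2e_a$, where $\{a,b,c\}=\{1,2,3\}$, and are permuted like the half-periods.

The sextet has type $(2,1,1,1)$. The configurations (\ref{sextic}) have $\alpha=(2,0,0,0)$, and so $\nu=\pm(2,1,1,1)$. They can only lie on a branch with $\mu_a\geq|\nu_a|$, which for $N=5$ forces $\mu=(2,1,1,1)$. Each such branch has exactly one sign vector with this $\nu$, up to the common sign. The sextet is thus in bijection with the solutions of (\ref{sextic}).

Let $S_1,S_2,S_3$ be the elementary symmetric functions of $w_a=1/(\wp(\beta)-e_a)$. We use
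\begin{equation}
8\wp'(2\beta)=\sum_{a=0}^3\wp'(\beta-\omega_a)\,,\qquad
\wp'(\beta-\omega_1)=-\wp'(\beta)\,\frac{w_1(w_1-w_2)(w_1-w_3)}{S_3}\,,
\end{equation}
and the permutations of the second identity. Equation (\ref{sextic}) becomes $16S_3=S_1^3-4S_1S_2$. Put $v=4S_2/S_1^2$ and scale $S_1$ to one. The numbers $\wp(\beta)-e_a$ are then the roots of $\frac{1-v}{16}X^3-\frac v4X^2+X-1$. The $j$-invariant of this cubic is
\begin{equation}
j=\frac{4096\,(v^2+3v-3)^3}{(1-v)^3(16v-13)(v+7)}\,.
\label{jv}
\end{equation}
The six branches at a given coupling are the six solutions $v$ of this equation.

The zeros of $dj/dv$ are those of $(v^2+3v-3)^2(8v^3+63v^2-90v+27)(2v-11)$. The first two factors lie over $j=0$ and $j=1728$, and their ramification disappears on the $\tau$-plane. The last factor gives a square root branch point at
\begin{equation}
j(\tau)=-\frac{2^{10}\,5^2\,7^3}{3^7}\,.
\end{equation}
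A small loop around this coupling exchanges two massless branches. The permutations of the $su(5)$ branches therefore do not define an action of $SL(2,\Z)$. Such points of monodromy were found for massive vacua of other gauge algebras in \cite{BT1,BT}, and are absent for the massive vacua of $su(N)$ \cite{BT2}.

The monodromy group of (\ref{jv}) is transitive. It contains a transposition, and also a three-cycle from the cusp. If it were imprimitive, the three-cycle would force two blocks of size three. These would define a connected double cover of the $j$-line branched at most over $j=1728$, which does not exist. A primitive group that contains a transposition is the full symmetric group. Hence the dualities realize all $720$ permutations of the sextet.

\section{Conclusions}
\label{conclusions}

We have classified the extrema of the $su(N)$ elliptic superpotential for all $N$, at weak and at generic coupling. They agree in number and in dimension with the vacua predicted from partitions and gaugino condensation. The branches are described by smooth hyperelliptic curves, which we obtained by solving (\ref{gaugino}). The same description gave the superpotential, the count by type, the count of even potentials, and the number of singular couplings.

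Several questions remain open.
\begin{itemize}
\item Our argument relies on the Schr\"odinger operator attached to the $A$-type system. It does not cover the other gauge algebras, for which component groups of centralizers enter \cite{BT}.
\item We have found the action of $T$ and a set of duality invariants. We have not determined the orbits of the full duality group for general $N$.
\item We have counted the singular couplings, but we have not identified the infrared theories there. For $su(3)$, an Argyres-Douglas theory was proposed in \cite{BT}.
\item The Bethe equations of the superconformal index deform the vacuum equations \cite{FK,DGZ}. One may ask whether the curves found here deform with them.
\end{itemize}

\appendix

\section{The First Correction to the Superpotential}
\label{app}

We derive (\ref{Vexp}). Since $V_j$ is holomorphic in $(U,t)$, it is enough to let a single $t_i$ be non-zero. The curve is then a torus with nome $t_i$ and coordinate $v=\int_\infty\varphi_i$, on which $g-1$ pairs of points $\pm v_j$ are identified. Let $\theta_1$ be the odd theta function of this torus, and put
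\begin{equation}
G(v)=\frac{\theta_1'(v)}{\theta_1(v)}=\frac1v-\eta v+O(v^3)\,,\qquad \eta=\frac{\pi^2}3E_2(t_i)=\frac{\pi^2}3(1-24t_i+\dots)\,.
\end{equation}
Then $p=iU_iG(v)$. With $w=iU_i/p$ we have $v=w-\eta w^3+\dots$, and (\ref{UV}) gives $V_i=\eta U_i^3$. This is (\ref{Vexp}) for $j=i$.

For $j\neq i$ we have
\begin{equation}
-i\int_\infty\varphi_j=-\frac1{2\pi}\log\frac{\theta_1(v_j-v)}{\theta_1(v_j+v)}
=\frac1\pi\Big[Gw+\Big(\frac{G''}6-\eta G\Big)w^3+\dots\Big]\,,
\end{equation}
where $G$ and $G''$ are evaluated at $v_j$. It follows that $U_j=iU_iG/\pi$, and that
\begin{equation}
V_j-\frac{\pi^2}3U_j^3=\frac{(iU_i)^3}{\pi}\Big(\frac{G''}6-\eta G-\frac{G^3}3\Big)\,.
\end{equation}
Now insert $G=\pi\cot\pi v_j+4\pi t_i\sin2\pi v_j+O(t_i^2)$. At order zero the bracket vanishes, because $G''=2G(\pi^2+G^2)$ at that order. The coefficient of $t_i$ in the bracket is
\begin{equation}
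\pi^3\left[\,8\cot\pi v_j-4\sin2\pi v_j\,(1+\cot^2\pi v_j)\right]=0\,.
\end{equation}
So $V_j-\frac{\pi^2}3U_j^3$ has no term linear in $t_i$ for $i\neq j$, which proves (\ref{Vexp}).

\end{document}
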